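\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{them}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}[section]
\newtheorem{rem}{Remark}
\newtheorem{pro}{Problem}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}

\title{\textbf{Almost All Chordal Graphs Are Distinguished\\ by Their Adjacency Spectra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost every chordal graph on $n$ vertices is, up to isomorphism, the only chordal graph with its adjacency spectrum. This is the analogue of Haemers' conjecture inside a hereditary class with $2^{(1/4+o(1))n^2}$ members, and it is the opposite of Schwenk's theorem for trees. The spectrum of the complement is not used. It follows that almost every chordal graph is determined among all graphs by its spectrum and its degree sequence.

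The proof starts from an identity which shows that the ordinary spectrum of a split graph determines the generalized spectrum of an associated Gram matrix. Cospectral split graphs are therefore typically related by a rational orthogonal matrix. We show that for a random split graph this matrix is a signed permutation matrix, with no assumption on its level or on the factorization of a discriminant.

\medskip\noindent
Key Words: Cospectral graphs; Determined by spectrum; Chordal graph; Split graph; Rational orthogonal matrix; Discriminant\\
AMS classification: 05C50, 05C80, 15B36
\end{abstract}

\section{Introduction}

All graphs are simple, and the \emph{spectrum} of a graph is that of its adjacency matrix. We write $e$ for an all-ones vector and $J$ for an all-ones matrix. A graph is \emph{chordal} if it has no induced cycle of length at least four. It is \emph{split} if its vertices can be partitioned into a clique and an independent set. Every split graph is chordal.

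Let $\mathcal C$ be a class of graphs. A graph $G\in\mathcal C$ is \emph{determined by its spectrum within $\mathcal C$} (DS within $\mathcal C$) if every member of $\mathcal C$ cospectral with $G$ is isomorphic to $G$. We study the following question.

\begin{pro}\label{P1}
For which classes $\mathcal C$ are almost all members DS within $\mathcal C$?
\end{pro}

Haemers' conjecture \cite{DH,Hae} says that the class of all graphs is an example. It is open. Schwenk \cite{Sch} proved that almost every tree is cospectral with another tree. Threshold graphs are all DS within their class \cite{LMT}, but there are only $2^{n-1}$ of them on $n$ vertices. Koval and Kwan \cite{KK} constructed $e^{cn}$ graphs that are DS within the class of all graphs. We know of no earlier positive answer to Problem~\ref{P1} for a hereditary class with $2^{\Omega(n^2)}$ members.

Much more is known for the \emph{generalized spectrum}, which also includes the spectrum of the complement. Wang and Xu \cite{WX} observed that two controllable graphs with the same generalized spectrum are conjugate by a \emph{rational} orthogonal matrix $Q$, so that one can study the primes dividing its denominators. This led to Wang's criterion in terms of the walk matrix \cite{W} and to the following criterion in terms of the discriminant.

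\begin{them}[Wang and Yu \cite{WY}]\label{TWY}
Let $A$ be a symmetric integral matrix whose characteristic polynomial has odd and square-free discriminant. If $Q$ is rational and orthogonal and $Q^TAQ$ is integral, then $Q$ is a signed permutation matrix.
\end{them}

The arithmetic method has recently settled the generalized form of Haemers' conjecture.

\begin{them}[Xiang \cite{X}]\label{TX}
Almost all graphs are determined by their generalized spectrum.
\end{them}

For the ordinary spectrum the method fails at its first step, because the conjugating matrix need not be rational; see Van Werde \cite{VW}. We show that this difficulty disappears for split graphs, and we obtain our main result.

\begin{them}\label{Main}
The proportion of chordal graphs on $n$ vertices that are DS within the class of chordal graphs tends to $1$ as $n\to\infty$. This holds whether graphs are counted with labels or up to isomorphism, and it also holds for the class of split graphs.
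\end{them}

Thus the number of spectra of chordal graphs is asymptotic to the number of their isomorphism classes. Since split graphs are recognized by their degree sequences \cite{HS}, we also have

\begin{cor}\label{Cor}
For almost every chordal graph $G$, every graph with the same spectrum and the same degree sequence as $G$ is isomorphic to $G$.
\end{cor}

For an $a\times b$ $(0,1)$-matrix $Y$, let $\Gamma(Y)$ be the split graph with adjacency matrix
\[
\begin{bmatrix}J-I&Y\\Y^T&0\end{bmatrix}.
\]
We attach to $Y$ a matrix $X$ and a vector $\zeta$ as follows:
\[
\text{Case I } (a\le b):\ X=Y,\ \zeta=e;\qquad\quad
\text{Case II } (a>b):\ X=Y^T,\ \zeta=Y^Te.
\]
So $X$ is $m\times r$, where $m=\min(a,b)$ and $r=\max(a,b)$. Put $N=XX^T$. The pair $(N,\zeta)$ is \emph{controllable} if $[\zeta,N\zeta,\dots,N^{m-1}\zeta]$ is nonsingular. The arithmetic part of Theorem~\ref{Main} is the following.

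\begin{them}\label{Main1}
Fix $\kappa$, and let $Y$ be a uniformly random $a\times b$ $(0,1)$-matrix with $|a-b|\le\kappa$. With probability tending to $1$ as $a+b\to\infty$, the pair $(N,\zeta)$ is controllable, and every rational orthogonal matrix $Q$ for which $Q^TNQ$ and $Q^T\zeta$ are integral is a signed permutation matrix.
\end{them}

\begin{rem}
Theorem~\ref{Main} does not prove Haemers' conjecture. It also does not exclude a non-chordal graph cospectral with a random chordal graph.
\end{rem}

\begin{rem}
Theorem~\ref{Main1} does not follow from Theorem~\ref{TX}, since the entries of $N$ are dependent, and we use neither Theorem~\ref{TWY} nor Theorem~\ref{TX}. We do borrow several ideas. Isotropic invariant subspaces come from \cite{WX,WY}. The plan of treating small primes by a first moment, and large primes by switching together with a bound on the discriminant, is that of Xiang \cite{X}, who builds on Wood \cite{Wo} and Nguyen and Wood \cite{NW}. The greedy selection in Lemma~\ref{Spread} adapts a device of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. Lemma~\ref{Nonzero} exposes walk vectors one at a time in the spirit of Eberhard \cite{Eb}. Lemma~\ref{Cube} is related to work of Aaronson and Nguyen \cite{AN}.
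\end{rem}

Section 2 contains the identity for split graphs and the results we quote. In Section 3 we attach a finite module to $Q$ and treat the case where its composition factors are small. Theorem~\ref{Main1} is proved in Section 4 and Theorem~\ref{Main} in Section 5. Section 6 gives an example, and Section 7 lists open problems.

\section{Preliminaries}

From now on $n=a+b$ is large and $|a-b|\le\kappa$. Implied constants may depend on $\kappa$. ``Random'' means uniformly random, and ``whp'' means with probability $1-o(1)$. The letter $p$ denotes a prime. We put
\[
K=n^{9/10},\qquad L=n^{1/20},\qquad D=\lfloor n^{1/100}\rfloor .
\]

\subsection{The characteristic polynomial of a split graph}

Let $M=YY^T$, and define
\[
f(w)=\det(wI-M),\qquad g(w)=e^T\adj(wI-M)\,e .
\]
Then $g$ has leading coefficient $a$, and
\begin{equation}\label{walks}
g(w)/f(w)=\sum_{k\ge0}(e^TM^ke)\,w^{-k-1}.
\end{equation}

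\begin{lemma}\label{Identity}
The characteristic polynomial of $\Gamma(Y)$ is
\[
x^{b-a}\bigl(f(x^2+x)-x\,g(x^2+x)\bigr).
\]
Suppose that $(N,\zeta)$ is controllable, and let $Y'$ be an $a\times b$ $(0,1)$-matrix, with pair $(N',\zeta')$, such that $\Gamma(Y')$ is cospectral with $\Gamma(Y)$. Then there is a rational orthogonal matrix $Q$ with $Q^TNQ=N'$ and $Q^T\zeta=\zeta'$.
\end{lemma}

\begin{proof}
By a Schur complement, the characteristic polynomial is $x^{b-a}\det\bigl((x^2+x)I-M-xJ\bigr)$. Since $J=ee^T$, this is the stated formula.

A nonzero polynomial in $x^2+x$ has even degree in $x$, and its product with $x$ has odd degree. Hence the spectrum determines $f$ and $g$ separately. By \eqref{walks} it determines the numbers $\zeta^TN^k\zeta$, which equal $e^TM^ke$ in Case I and $e^TM^{k+1}e$ in Case II. So the matrices $W=[\zeta,\dots,N^{m-1}\zeta]$ and $W'=[\zeta',\dots,N'^{m-1}\zeta']$ satisfy $W^TW=W'^TW'$ and $W^TNW=W'^TN'W'$. Take $Q=WW'^{-1}$.
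\end{proof}

\subsection{Some facts about random vectors}

We write $|x|$ for the Euclidean norm and $|x|_1$, $|x|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms. Let $x\in\{\pm1\}^r$ be random.
\begin{itemize}
\item[(P1)] The vector $x$ lies in a given affine subspace of codimension $k$ with probability at most $2^{-k}$ \cite{Od}.
\item[(P2)] If $c\in\R^r$ has $k$ nonzero entries, then $c^Tx$ takes a given value with probability at most $\binom{k}{\lfloor k/2\rfloor}2^{-k}$ \cite{Er}.
\item[(P3)] If $F$ is convex and $1$-Lipschitz on $\R^r$, then $\Pr(|F(x)-\E F|\ge t)\le Ce^{-ct^2}$ for absolute constants $C,c>0$ (Talagrand; see \cite{Tao}).
\item[(P4)] A polynomial $F(x)$ of degree two satisfies $\|F\|_4\le3\|F\|_2$ (Bonami; see \cite{OD}). By H\"older's inequality, $\|F\|_1\ge\|F\|_2/9$.
\item[(P5)] A random $k\times k$ $(0,1)$-matrix is singular with probability $e^{-\Omega(k)}$ \cite{KKS}. A random $r\times r$ sign matrix has operator norm at most $3\sqrt r$ whp (see \cite{Tao}).
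\end{itemize}

\subsection{Counting chordal graphs}

Let $c_n$ and $u_n$ be the numbers of labelled and unlabelled chordal graphs on $n$ vertices.

\begin{them}[Bender, Richmond and Wormald \cite{BRW}]\label{BRW}
All but $o(c_n)$ labelled chordal graphs on $n$ vertices are split.
\end{them}

\begin{them}[H\'ebert-Johnson and Lokshtanov \cite{HL}]
There is $c>0$ such that, for large $n$, a given permutation moving $\mu\ge2$ points is an automorphism of at most $2^{-c\max(\mu^2,n)}c_n$ labelled chordal graphs.
\end{them}

At most $n^\mu$ permutations move $\mu$ points, so Burnside's lemma gives
\begin{equation}\label{unlab}
u_n=(1+o(1))\,c_n/n!.
\end{equation}

\section{The level of $Q$ and small obstructions}

Let $H$ be a finite abelian group. A \emph{character} is a homomorphism $\chi:H\to\R/\Z$, and $\|\theta\|$ is the distance from $\theta\in\R/\Z$ to $0$. We use the inequalities $|\cos\pi\theta|\le e^{-2\|\theta\|^2}$ and $\cos^2\pi\theta\le1-4\|\theta\|^2$. Integral matrices act on vectors over $H$ as usual, while characters and endomorphisms act entrywise. For a vector $v$ over $H$, let $\langle v\rangle$ be the group generated by its entries, and put
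\[
\En_\chi(v)=\sum_k\|\chi(v_k)\|^2 .
\]
We call $v$ \emph{spread} if every character satisfies $\chi(v)=0$ or $\En_\chi(v)\ge K$.

\begin{Defi}
An \emph{obstruction} is a triple $(H,T,z)$ with $T\in\End H$, $z\in H^m$ and $\langle z\rangle=H$, such that
\[
Nz=Tz,\qquad \zeta^Tz=0,\qquad \sum_k z_k\otimes z_k=0\ \text{ in }H\otimes H .
\]
It is \emph{small} if every composition factor of the $\Z[T]$-module $H$ has at most $e^{L/2}$ elements.
\end{Defi}

The quotient of an obstruction by a $T$-stable subgroup is again an obstruction. Also, every composition factor of $H$ is isomorphic to a quotient of $H$, because $\Z[T]$ is a finite product of local rings. With $z'=X^Tz$ we have
\begin{equation}\label{zz}
X^Tz=z',\qquad Xz'=Tz,
\end{equation}
and the condition $\zeta^Tz=0$ reads $e^Tz=0$ in Case I and $e^Tz'=0$ in Case II.

\begin{lemma}\label{Obs}
Let $Q$ be rational and orthogonal, with $Q^TNQ$ and $Q^T\zeta$ integral. If $Q$ is not a signed permutation matrix, then there is an obstruction $(H,T,z)$ in which $z$ is not spread.
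\end{lemma}

\begin{proof}
The lattice $\Lambda=\Z^m\cap Q\Z^m$ is $N$-stable and contains $\zeta$. Let $H=\Z^m/\Lambda$; its exponent is the level of $Q$. Let $T$ be induced by $N$, and let $z_k$ be the image of the $k$th unit vector. Then $Nz=Tz$ and $\zeta^Tz=0$.

The dual lattice of $\Lambda$ is $\Z^m+Q\Z^m$. So every character of $H$ has the form $x\mapsto\omega^Tx$ with $\omega\in Q\Z^m$. Write $H=\bigoplus_l\Z/d_l\Z$. The $l$th coordinate map is then $x\mapsto d_l\,\omega_l^Tx \pmod{d_l}$ for some $\omega_l\in Q\Z^m$. The $(l,l')$-component of $\sum z_k\otimes z_k$ is $d_ld_{l'}\,\omega_l^T\omega_{l'}$ modulo $\gcd(d_l,d_{l'})$. It vanishes because $\omega_l^T\omega_{l'}\in\Z$.

Finally, $Q$ has a non-integral column. The corresponding character satisfies $0<\En_\chi(z)\le1$.
\end{proof}

The next lemma shows that such an obstruction must have more than $e^L$ elements.

\begin{lemma}\label{Spread}
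Let $Y$ be a random $i\times j$ $(0,1)$-matrix with $n/300\le i,j\le n$ and $|i-j|\le\kappa+1$. With probability $1-e^{-\Omega(n)}$ the following holds. If $|H|\le e^L$, $T_1,T_2\in\End H$, $s\in H$, and $v\in H^i$, $u\in H^j$ satisfy
\begin{equation}\label{sys}
Y^Tv=T_1u,\qquad Yu=T_2v+se,
\end{equation}
then $v$ and $u$ are spread.
\end{lemma}

\begin{proof}
There are $e^{O(L^2)}=e^{o(n)}$ choices of $H,T_1,T_2,s$ and a character $\chi$, so we fix them. We bound the probability that \eqref{sys} has a solution with $0<\En_\chi(v)<K$. The argument for $u$ is the same, as we only use that the right sides of \eqref{sys} are determined by $(v,u)$. Let $\eta>0$ be a small constant.

Call $v$ \emph{sparse} if $\chi(v)$ has at most $200K$ nonzero entries, and in that case let $I_0$ be the set of their indices. Otherwise let $I_0=\{k:\|\chi(v_k)\|>1/10\}$, so that $|I_0|\le100K$.

For a set $I$ of indices put $F_I(\psi)=\prod_{k\in I}|\cos\pi\psi(v_k)|$, and let $\rho_I$ be its mean over all characters $\psi$. Then $\rho_I\ge1/|H|$. By Fourier inversion, a random subset sum of $(v_k)_{k\in I}$ takes any given value with probability at most $\rho_I$. Starting from $I=\emptyset$, add indices outside $I_0$ for as long as one can be found that multiplies $\rho_I$ by at most $1-\eta$. The process ends with $|I|\le L/\eta$.

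Let $\mu$ be the probability measure on characters proportional to $F_I$, and put
\[
\delta(h)=\bigl(\E_\mu\sin^2\pi\psi(h)\bigr)^{1/2}\qquad(h\in H).
\]
The function $\delta$ is subadditive. Since $\sin^2\le2(1-|\cos|)$, we have $\delta(v_k)^2\le2\eta$ for $k\notin I\cup I_0$. Moreover $\widehat\mu(h)=1-2\delta(h)^2$, and Parseval's identity gives $\sum_h\widehat\mu(h)^2\le1/\rho_I$. Hence the set $\mathcal N=\{h:\delta(h)^2\le32\eta\}$ has at most $\eta_1/\rho_I$ elements, where $\eta_1=(1-64\eta)^{-2}$. It contains $v_k$ for all $k\notin I\cup I_0$.

If $v$ is not sparse, choose $h_0$ among these entries with $\theta=\|\chi(h_0)\|$ maximal. Then $0<\theta\le1/10$. The entries lie in
\[
\mathcal N_0=\{h:\delta(h)^2\le2\eta,\ \|\chi(h)\|\le\theta\}.
\]
The sets $\mathcal N_0$ and $\mathcal N_0+3h_0$ are disjoint subsets of $\mathcal N$, so $|\mathcal N_0|\le\eta_1/(2\rho_I)$.

Apply the same selection to $u$, with no excluded indices. We obtain a set $I'$ with $|I'|\le L/\eta$ and a number $\rho'$, such that the other entries of $u$ lie in a set of size at most $\eta_1/\rho'$.

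Record $I_0,I,I'$, the entries of $v$ and $u$ at these indices, and $h_0$. There are $e^{O(KL)}=e^{o(n)}$ records. Put $i'=i-|I\cup I_0|$ and $j'=j-|I'|$. A record is shared by at most $(\eta_1/\rho_I)^{i'}(\eta_1/\rho')^{j'}$ pairs $(v,u)$, and by at most $2^{-i'}$ times as many if $v$ is not sparse.

Now fix $(v,u)$. Condition on all entries of $Y$ outside the blocks $(I\cup I_0)\times I'^c$ and $(I\cup I_0)^c\times I'$. The equations in \eqref{sys} belonging to the $j'$ columns outside $I'$ and the $i'$ rows outside $I\cup I_0$ are then independent. They hold with probability at most $\rho_I^{j'}\rho'^{\,i'}$. If $v$ is sparse we gain a further factor $2^{-j'}$. Indeed, the image under $\chi$ of a column equation involves only the rows in $I_0$, and it holds with probability at most $1/2$.

Since $|i'-j'|=O(K)$ and $\rho_I,\rho'\ge e^{-L}$, the total probability is at most $e^{o(n)}\eta_1^{2n}2^{-\min(i,j)}$. This is $e^{-\Omega(n)}$ if $\eta$ is small enough.
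\end{proof}

For spread vectors we need a sharp estimate.

\begin{lemma}\label{Fourier}
Let $|H_1|,|H_2|\le e^L$, and let $v\in H_1^m$ and $u\in H_2^r$ be spread, with $\langle v\rangle=H_1$ and $\langle u\rangle=H_2$. Then $(X^Tv,Xu)$ takes any given value with probability at most $2|H_1\otimes H_2|\,|H_1|^{-r}|H_2|^{-m}$.
\end{lemma}

\begin{proof}
By Fourier inversion it suffices to show that $\sum e^{-2\En(\sigma,\tau)}\le2|H_1\otimes H_2|$. Here $\sigma_1,\dots,\sigma_r$ run over the characters of $H_1$, and $\tau_1,\dots,\tau_m$ over those of $H_2$, and
\[
\En(\sigma,\tau)=\sum_{k,l}\|\sigma_l(v_k)+\tau_k(u_l)\|^2 .
\]
The terms with $\En>n^{1.1}$ contribute $o(1)$, since there are at most $e^{nL}$ terms. Each of the $|H_1\otimes H_2|$ bilinear maps $\beta:H_1\times H_2\to\R/\Z$ gives a \emph{null pair} $\sigma_l=-\beta(\cdot,u_l)$, $\tau_k=\beta(v_k,\cdot)$. Adding a null pair changes no summand of $\En$.

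Suppose that $\En\le n^{1.1}$. Call $k$ \emph{good} if the summands with first index $k$ total at most $n^{0.3}$. At most $n^{0.8}$ indices are not good. So $\sum_{k\text{ good}}\|\chi(v_k)\|^2\ge K/2$ for every $\chi\ne0$.

Consider the random walk on $H_1$ whose step is $0$ with probability $1/2$, and is otherwise $\pm v_k$ with a random sign and a random good $k$. Its nontrivial Fourier coefficients lie in $[0,1-2K/n]$. Hence every element of $H_1$ is a signed sum of at most $\ell=\lceil nL/K\rceil$ good entries.

Suppose a signed sum of at most $3\ell$ good entries vanishes, and let $\tau$ be the same signed sum of the $\tau_k$. By the triangle inequality $\En_\tau(u)\le9\ell^2n^{0.3}<K$, so $\tau=0$. It follows that $v_k\mapsto\tau_k$, for good $k$, extends to a homomorphism on $H_1$. After subtracting a null pair we may therefore assume that $\tau_k=0$ for all good $k$.

Now each $l$ with $\sigma_l\ne0$ contributes at least $K/2$ to $\En$, so there are at most $2n^{0.2}$ such $l$. Then each $k$ with $\tau_k\neq0$ also contributes at least $K/2$. Thus $\En\ge tK/4$, where $t$ is the number of nonzero components of $(\sigma,\tau)$. The terms with $\En\le n^{1.1}$ therefore total at most $|H_1\otimes H_2|(1+e^{L-K/2})^n$.
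\end{proof}

For a subgroup $H_0\le H$, let $S(H_0)$ be the subgroup of $H\otimes H_0$ generated by the elements $h\otimes h$ with $h\in H_0$. A decomposition into cyclic groups shows that
\begin{equation}\label{sym}
|S(H)|^2=|H|\,|H\otimes H|,\qquad |H\otimes H_0|=|\Hom(H,H_0)|\le|\End H|=|H\otimes H| .
\end{equation}

\begin{lemma}\label{Moment}
Let $|H|\le e^L$. Let $\mathcal P$ be an $\Aut H$-invariant set of pairs $(H_0,T)$ with $H_0\le H$ and $T\in\Hom(H,H_0)$. The probability that there is an obstruction $(H,T,z)$ with $z,z'$ spread and $(\langle z'\rangle,T)\in\mathcal P$ is at most
\[
\frac{8\theta}{|\Aut H|}\sum_{(H_0,T)\in\mathcal P}\frac{|H\otimes H_0|}{|S(H)|\,|S(H_0)|},
\]
where $\theta=1/|H|$ if $|H|$ is odd, and $\theta=1$ otherwise.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_t$ be independent random elements of $H_0$, with $t\ge n/3$. We claim that
\begin{equation}\label{quad}
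\Pr\Bigl(\sum h_k\otimes h_k=0\Bigr)\le\frac2{|S(H_0)|},
\end{equation}
and that for odd $|H|$ the further condition $\sum h_k=0$ divides this bound by $|H_0|$.

Let $\Sigma$ be the group generated by the elements $h\otimes h$, or by the pairs $(h\otimes h,h)$ in the second case. In that case $\Sigma$ contains every $(0,2h)$, so $\Sigma=S(H_0)\times H_0$. A nontrivial character of $\Sigma$ gives a nonzero function $\phi$ on $H_0$ such that $\phi(h+h')-\phi(h)-\phi(h')$ is bilinear. If this bilinear form is zero, then $\E e^{2\pi i\phi}=0$. Otherwise, expanding the square shows that $|\E e^{2\pi i\phi}|^2$ is at most the density of its radical, which is at most $1/2$. So the probability is at most $1/|\Sigma|+2^{-t/2}$. The claim follows because $|\Sigma|=e^{O(L^2)}$.

Now fix $(H_0,T)$. If \eqref{zz} holds, then in $H\otimes H_0$ we have
\[
\sum_lz'_l\otimes z'_l=\sum_{k,l}X_{kl}\,z_k\otimes z'_l=\sum_kz_k\otimes Tz_k=0 .
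\]
By \eqref{quad} there are at most $2|H|^m/|S(H)|$ candidates for $z$ and at most $2|H_0|^r/|S(H_0)|$ for $z'$. By Lemma~\ref{Fourier}, each pair satisfies \eqref{zz} with probability at most $2|H\otimes H_0||H|^{-r}|H_0|^{-m}$. The product of the three bounds is
\[
8\,[H:H_0]^{m-r}\frac{|H\otimes H_0|}{|S(H)||S(H_0)|},
\]
and $m\le r$. If $|H|$ is odd, the condition $\zeta^Tz=0$ gains a factor $1/|H|$ in Case I. In Case II it gains $1/|H_0|$, and there $m-r\le-1$. Finally, $\Aut H$ acts freely on the obstructions being counted.
\end{proof}

\begin{lemma}\label{Small}
Whp, every small obstruction has $|H|\le e^L$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. We show that, outside an event of probability $O(\varepsilon)+o(1)$, all small obstructions have order bounded in terms of $\varepsilon$. Assume the conclusion of Lemma~\ref{Spread}. By \eqref{zz}, $z$ and $z'$ are then spread in every obstruction of order at most $e^L$. Also $TH\le\langle z'\rangle$.

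\textbf{Step 1: the rank.} Apply Lemma~\ref{Moment} to $H=\F_p^k$ and all pairs $(H_0,T)$. We have $|\Aut H|\ge p^{k^2}/4$, and there are at most $4p^{t(k-t)}$ subspaces of codimension $t$. For each of them, $|\Hom(H,H_0)|=|H\otimes H_0|=p^{k(k-t)}$ and $|S(H_0)|=p^{(k-t)(k-t+1)/2}$. The bound of the lemma is therefore
\[
O(\theta)\sum_{t\ge0}p^{-k-(3t^2-t)/2}=O(\theta p^{-k}).
\]
This is $O(p^{-2k})$ for odd $p$ and $O(2^{-k})$ for $p=2$. Choose constants $p_0,k_0$ so that the sum of these bounds over all $(p,k)$ with $p>p_0$ or $k\ge k_0$ is less than $\varepsilon$.

Suppose a small obstruction has $H/pH\ne0$ for some $p>p_0$, or $\dim H/pH\ge k_0$ for some $p\le p_0$. Going down a composition series of $H/pH$, we find a quotient of order at most $e^L$ of one of the types just counted. So we may assume that every small obstruction involves only primes $p\le p_0$ and has fewer than $k_0$ generators.

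\textbf{Step 2: the cokernel of $T$.} For $H=\Z/p^j\Z$ and $T=0$, the bound of Lemma~\ref{Moment} is $O((j+1)p^{-j})$. Choose a constant $j$ so that the sum over $p\le p_0$ is less than $\varepsilon$. We may then assume that no small obstruction has such a quotient. Consequently $|H/TH|$, and hence $[H:\langle z'\rangle]$, is at most a constant $C_0$ in every small obstruction.

\textbf{Step 3: the order.} Let $H$ be a group of order $p^t$ with fewer than $k_0$ generators. Apply Lemma~\ref{Moment} to the pairs with $[H:H_0]\le C_0$. In this step constants depend on $p_0,k_0,C_0$ but not on $t$. There are $O(1)$ subgroups $H_0$, and $|\End H|=O(|\Aut H|)$. The image of $S(H_0)$ in $H\otimes H$ contains $[H:H_0]^2S(H)$, so $|S(H)|=O(|S(H_0)|)$. By \eqref{sym} the bound is $O(p^{-t})$. There are at most $(t+1)^{k_0}$ such groups.

Choose a constant $t_0$ so that the total over $p\le p_0$ and $t_0\le t<t_0+k_0$ is less than $\varepsilon$. The composition factors of a small obstruction have dimension less than $k_0$. So if $p^{t_0}$ divides its order, it has a quotient of one of these orders. Excluding this, we obtain $|H|\le\prod_{p\le p_0}p^{t_0}$.
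\end{proof}

\section{Proof of Theorem~\ref{Main1}}

It remains to exclude obstructions that are not small. Fix an algebraic closure of each $\F_p$, and call an element $\lambda$ of it \emph{large} if $|\F_p(\lambda)|>e^{L/2}$. A vector $v$ over a field is \emph{flat} if, for a random $(0,1)$-vector $y$, the sum $y^Tv$ takes each value with probability at most $2^{-D}$. This holds if $v$ has $D$ entries whose subset sums are distinct. In particular it holds if $\dim_{\F_p}\langle v\rangle\ge D$.

For an $i\times j$ matrix $Y$ put
\[
A_1=(iI-J)YY^T,\qquad A_2=Y^T(iI-J)Y .
\]

\begin{lemma}\label{Flat}
Suppose that $Y$ satisfies the conclusion of Lemma~\ref{Spread}. Let $z$ be an eigenvector of $A_1$ or $A_2$ over any field, such that $\langle z\rangle$ is infinite or has more than $e^{L/2}$ elements. Then $z$ is flat.
\end{lemma}

\begin{proof}
Let $A$ be the matrix in question, and suppose that $z$ is not flat. A maximal set $I$ of indices for which the subset sums of $z_I$ are distinct has $|I|<D$. By maximality $z=Cz_I$, where $C$ is a $(0,\pm1)$-matrix whose rows indexed by $I$ form the identity matrix. The lattice $\Lambda_0$ of integral vectors in $\ker C^T$ has a basis of $(0,\pm1)$-vectors.

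The lattice of integral vectors $x$ with $x^Tz=0$ contains $\Lambda_0$ and is $A^T$-stable. So it contains $\Lambda_1=\sum_{k\le D}(A^T)^k\Lambda_0$. Since $\Lambda_0$ has corank less than $D$, the rational span of $\Lambda_1$ is $A^T$-stable. Thus $U=\Lambda_1^\perp$ is an $A$-stable rational subspace of dimension less than $D$.

The lattice $C^T\Lambda_1\subseteq\Z^I$ is generated by vectors with entries at most $n^{O(D)}$. If $U=0$, its index is at most $n^{O(D^2)}$. This index bounds $|\langle z\rangle|$, contrary to the hypothesis. So $U\neq0$, and by Cramer's rule $U$ contains an integral vector $\omega\ne0$ with $|\omega|\le n^{O(D^2)}$.

Choose a prime $\ell$ with $n+2|\omega|<\ell\le n^{O(D^2)}$, and put $H=\F_\ell^{\dim U}$. Then $|H|\le e^L$. Write a basis of the integral vectors of $U$ as the columns of a matrix, and reduce its rows modulo $\ell$. This gives a vector $z^*$ over $H$ with $Az^*=Tz^*$ for some $T\in\End H$. Some character takes $z^*$ to $\omega/\ell$, so $z^*$ is not spread.

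If $A=A_1$, then $v=z^*$ and $u=Y^Tv$ satisfy \eqref{sys} with $T_1=1$, $T_2=T/i$ and $s=e^TYu/i$. If $A=A_2$, then $u=z^*$ and $v=Yu-se$ satisfy \eqref{sys} with $T_1=T/i$, $T_2=1$ and the same formula for $s$. Both contradict Lemma~\ref{Spread}.
\end{proof}

The polynomial $g$ is not monic, and the primes dividing its leading coefficient need separate care.

\begin{lemma}\label{Nonzero}
Whp, $g\not\equiv0\pmod p$ for every prime $p$. The same holds for the matrix obtained from $Y$ by deleting its last column.
\end{lemma}

\begin{proof}
The two proofs are the same. We may assume that $p\mid a$. By \eqref{walks} it suffices to find $k$ with $e^TM^ke\not\equiv0\pmod p$. Let $y_1,\dots,y_b$ be the columns of $Y$.

Suppose first that $p>\log n$. We have $e^TMe=\sum(e^Ty_l)^2$. Given the other columns, this vanishes modulo $p$ for at most two residues of $e^Ty_1$. So it vanishes with probability $O(1/p+n^{-1/2})$. There are at most $\log n/\log\log n$ such primes, so the total is $o(1)$.

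Now let $p\le\log n$, and work over $\F_p$. For $k\le\sqrt{\log n}$ put $x_k=M^ke$, and let $J_k$ index the columns orthogonal to $x_0,\dots,x_{k-1}$. At \emph{stage $k$} we know $J_k$ and the columns outside it. This determines $x_0,\dots,x_k$, since $x_{t+1}=\sum_l(y_l^Tx_t)y_l$. The columns in $J_k$ are then independent and uniform among the $(0,1)$-vectors orthogonal to $x_0,\dots,x_{k-1}$.

Call stage $k$ \emph{regular} if $|J_k|\ge b/(2p)^k$ and every nontrivial combination of $x_0,\dots,x_k$ has at least $a/10$ nonzero entries. Stage $0$ is regular. At a regular stage, Fourier inversion shows that for a random $(0,1)$-vector $y$ the vector $(y^Tx_0,\dots,y^Tx_k)$ takes each value with probability $(1+o(1))p^{-k-1}$. Hence the values $y_l^Tx_k$, $l\in J_k$, are independent and almost uniform. This has two consequences.

First, $e^TM^{2k+1}e=\sum_l(y_l^Tx_k)^2$ vanishes with conditional probability at most $3/4$. Its value is known at stage $k+1$.

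Second, stage $k+1$ is regular except with probability $e^{-\sqrt n}$. Indeed $(2p)^k=n^{o(1)}$, so Chernoff's bound gives $|J_k|/(2p)\le|J_{k+1}|<|J_k|$ except with probability $\exp(-n^{1-o(1)})$. Condition on the values $y_l^Tx_k$ and on all columns except one column $y$ indexed in $J_k\setminus J_{k+1}$. Then $x_{k+1}$ is a nonzero multiple of $y$ plus a fixed vector, and $y$ is uniform on a set of size $2^an^{-o(1)}$. At most $2^{a/2}$ choices of $y$ put $x_{k+1}$ within Hamming distance $a/10$ of a given vector. There are only $n^{o(1)}$ vectors in the span of $x_0,\dots,x_k$.

So $g\equiv0\pmod p$ with probability $O((3/4)^{\sqrt{\log n}})$. The sum over $p\le\log n$ is $o(1)$.
\end{proof}

For an $i\times j$ matrix $Y$, consider the symmetric matrix
\[
B(\lambda)=\begin{bmatrix}-\alpha I&Y&-e\\Y^T&-\beta I&0\\-e^T&0&0\end{bmatrix},\qquad
(\alpha,\beta)=\begin{cases}(\lambda,1)&\text{in Case I},\\(1,\lambda)&\text{in Case II},\end{cases}
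\]
where the case is always that of the original $a\times b$ matrix. Its kernel consists of the vectors $(v,u,s)$ with
\begin{equation}\label{ker}
Y^Tv=\beta u,\qquad Yu=\alpha v+se,\qquad e^Tv=0 .
\end{equation}
Put $z=v$ in Case I and $z=u$ in Case II, and let $h(\lambda)=\det B(\lambda)$. We note three facts.

\begin{itemize}
\item[(F1)] The polynomial $\pm h/i$ is the characteristic polynomial of a real symmetric operator, whose eigenspaces correspond to the kernels of $B(\lambda)$. In Case I this operator is the compression of $YY^T$ to $e^\perp$, and $h=\pm g$. In Case II it is $A_2/i$.
\item[(F2)] If the kernel has dimension at least two, or contains a nonzero vector with $z^Tz=0$, then $h(\lambda)=h'(\lambda)=0$. Indeed $\adj B=0$ in the first case. If the kernel is spanned by $\xi$, then $\adj B=c\,\xi\xi^T$ and $h'(\lambda)=-c\,z^Tz$.
\item[(F3)] Suppose $i\neq0$ in the field, and let $(v,u,s)\ne0$ satisfy \eqref{ker}. Then $z\ne0$, and if $\lambda\ne0$ then both $v$ and $u$ are nonzero. Moreover $A_1v=i\lambda v$ and $A_2u=i\lambda u$. So in characteristic $p$, the groups $\langle v\rangle$ and $\langle u\rangle$ are vector spaces over $\F_p(\lambda)$.
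\end{itemize}

For the full $a\times b$ matrix, call a nonzero solution of \eqref{ker} \emph{critical} in either of two cases: it is real, with $\lambda$ real; or it is defined over $\F_p(\lambda)$, with $\lambda$ large and $z^Tz=0$.

\begin{lemma}\label{Lines}
Whp, the critical vectors lie on at most $n^5$ lines, counted over all fields and all $\lambda$, and each critical vector has $u$ flat.
\end{lemma}

\begin{proof}
For $n/100\le t\le n$ let $Y_t$ be the upper left $i\times j$ submatrix of $Y$ with $i+j=t$ and $i-j\in\{a-b,a-b+1\}$. These matrices grow by a row and a column alternately, and the last step adds a column. We assume the conclusion of Lemma~\ref{Spread} for all of them.

A kernel vector $(v,u,s)$ of $B(\lambda)$ \emph{survives} a new column $y$ if $y^Tv=0$, and survives a new row $y$ if $y^Tu=s$. We call $v$ its \emph{exposed part} if the next step adds a column, and $u$ otherwise, including at $t=n$. Each step borders $B(\lambda)$ symmetrically. Hence the corank grows by at most one. If some kernel vector does not survive, the border is outside the column space and the corank drops by exactly one.

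We repeatedly use the following principle. Suppose that, knowing only the current matrix, we list at most $n^4$ vectors whose exposed parts are flat. Then none of them survives the next step, except with probability $n^42^{-D}$. We use this $O(n)$ times, so we may assume that it never fails. A list is taken to be empty if the properties used to define it fail for the current matrix.

\textbf{Step 1: exposed parts are nonzero.} Let $\widehat Y_t=[Y_t\ \ e]$. Subtract its last row from the others and change the signs of some columns. This shows that $\rank\widehat Y_t$ is one more than the rank of a random $(i-1)\times j$ $(0,1)$-matrix. By (P5), we may assume that every $\widehat Y_t$ has full rank over $\Q$.

Let $p>e^{L/2}$. Let $\nu$ be the dimension over $\F_p$ of the left kernel of $\widehat Y_t$ in Case I, and of its right kernel in Case II. In both cases this is the smaller of the two kernels. If $\nu\ge1$, then $p$ divides a fixed nonzero maximal minor, which leaves $O(n\log n)$ primes. For each of them list a left kernel vector $v$ before a column step, or a right kernel vector $(u,-s)$ before a row step. We have $A_1v=0$ and $A_2u=0$, so the listed vectors are flat by Lemma~\ref{Flat}. Thus the rank increases at the next step whenever $\nu\ge1$.

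In Case I, a column step therefore replaces $\nu$ by $\max(\nu-1,0)$, and a row step replaces it by at most $\max(\nu,1)$. In Case II the two kinds of step exchange roles. Initially $\nu\le t/2+1$. So for $t\ge n/40$ we have $\nu=0$ after each column step in Case I, and after each row step in Case II.

Now let $t\ge n/40$, and let $\lambda$ be real, or large of characteristic $p>n$. We claim that every nonzero kernel vector of $B(\lambda)$ has a nonzero exposed part. By (F3) only $\lambda=0$ is in question, with exposed part $u$ in Case I or $v$ in Case II. If this part vanished, \eqref{ker} would give a nonzero vector in the smaller kernel of $\widehat Y_t$, which we have just excluded. By (F3) and Lemma~\ref{Flat}, the exposed part is flat.

\textbf{Step 2: real $\lambda$.} For $t\ge n/40$, list one kernel vector for each root of $h$. A positive corank then drops at the next step. The corank is initially at most $t+1$, so it is at most $1$ for all real $\lambda$ once $t\ge n/16$. By (F1), $h$ has nonzero discriminant for all these $t$. At $t=n$ we obtain at most $n$ critical lines.

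\textbf{Step 3: large $\lambda$ with $p>n$.} Let $t\ge n/16$. The discriminant of $h$ is a nonzero integer of size $n^{O(n^2)}$. So there are at most $n^4$ pairs $(p,\lambda)$ with $p>n$ and $h(\lambda)=h'(\lambda)=0$. List one kernel vector for each such pair with $\lambda$ large. By (F2), a corank of at least two drops at the next step. Hence the corank is at most $2$ for $t\ge n/6$.

Suppose the corank is $2$ at $t=n$. Then it was $1$ at $t=n-1$, and the kernel vector survived. That vector was not listed, so it has $z^Tz\ne0$ by (F2). Thus the quadratic form $z^Tz$ is not identically zero on the two-dimensional kernel, and it vanishes on at most two lines. Using (F2) again, we obtain at most $2n^4$ critical lines.

\textbf{Step 4: large $\lambda$ with $p\le n$.} Now $\lambda$ has degree greater than $D+1$ over $\F_p$. As $\lambda\ne0$, we may rescale $u$ and $s$ and assume that $(\alpha,\beta)=(\lambda,1)$. In this step we keep all $a$ rows and add the columns one at a time, starting with none. The initial corank is at most $1$.

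If the corank is at least two, some nonzero kernel vector has $s=0$. Its part $v$ is an eigenvector of the current matrix $YY^T$, so $\langle v\rangle$ is a nonzero vector space over $\F_p(\lambda)$ and $v$ is flat. The characteristic polynomial is monic, so there are at most $n^2$ such pairs $(p,\lambda)$, and we list a vector for each. Hence the corank never exceeds $2$.

For the last two matrices we have $g\not\equiv0\pmod p$ by Lemma~\ref{Nonzero}. So at most $n^2$ pairs $(p,\lambda)$ have a nonzero kernel. We claim that every nonzero kernel vector of these two matrices has $v$ and $u$ flat.

Let the entries of a vector $c$ form a basis of $\langle v\rangle$ over $\F_p$, of size $k$. Write $v=\Omega c$ with $\Omega$ over $\F_p$. Then $\rank\Omega=k$ and $e^T\Omega=0$. Since $g\not\equiv0$, the matrix $[(wI-YY^T)\Omega\ \ e]$ has independent columns over $\F_p(w)$. It therefore has a nonzero maximal minor, of degree at most $k$. By \eqref{ker} this minor vanishes at $\lambda$, so $k>D+1$. Also $\lambda\langle v\rangle\subseteq\langle u\rangle+\F_ps$, so $\dim\langle u\rangle\ge k-1$. This proves the claim.

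Listing one kernel vector for each pair before the last column, we find that the final corank is at most $1$. This gives at most $n^2$ critical lines, each with $u$ flat.
\end{proof}

\begin{lemma}\label{Switch}
Whp, no critical vector has $s=0$.
\end{lemma}

\begin{proof}
Let $\epsilon\in\{0,1\}^b$ be random and independent of $Y$. Form $Y^\epsilon$ by replacing the column $y_l$ with $e-y_l$ whenever $\epsilon_l=1$. Then $Y^\epsilon$ has the same distribution as $Y$. Put $u^\epsilon_l=(-1)^{\epsilon_l}u_l$. The map
\[
(v,u,s)\longmapsto(v,\ u^\epsilon,\ s-\epsilon^Tu)
\]
is a bijection from the solutions of \eqref{ker} for $Y$ to those for $Y^\epsilon$, and it preserves $z^Tz$. So $Y^\epsilon$ has a critical vector with last coordinate $0$ only if $\epsilon^Tu=s$ on some critical line of $Y$. If $Y$ satisfies the conclusion of Lemma~\ref{Lines}, this has probability at most $n^52^{-D}$.
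\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{Main1}}}]
Assume the conclusions of Lemmas~\ref{Spread}, \ref{Small} and \ref{Switch}. If $Nz=\lambda z$ and $\zeta^Tz=0$ over some field, then $(z,Y^Tz,0)$ in Case I, or $(Yz,z,0)$ in Case II, solves \eqref{ker}. Hence no real eigenvector of $N$ is orthogonal to $\zeta$, and $(N,\zeta)$ is controllable.

An obstruction that is not small has a quotient $\F_p(\lambda)$, with $\lambda$ large and $T$ acting as $\lambda$. Applying the multiplication of this field to $\sum z_k\otimes z_k=0$ gives $z^Tz=0$. This yields a critical vector with $s=0$, which is impossible. So every obstruction is small, and has order at most $e^L$ by Lemma~\ref{Small}. By \eqref{zz} and Lemma~\ref{Spread}, its vector $z$ is spread. The theorem now follows from Lemma~\ref{Obs}.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

Lemma~\ref{Identity} and Theorem~\ref{Main1} recover $XX^T$ from the spectrum, up to a permutation. We still have to recover $X$ from $XX^T$. Call an orthogonal matrix \emph{aligned} if each of its entries of absolute value greater than $0.99$ is positive and lies on the diagonal.

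\begin{lemma}\label{Cube}
Let $x\in\{\pm1\}^r$ be random.
\begin{itemize}
\item[\textup{(i)}] For a unit vector $q$ we have $\E|q^Tx|\le1-(1-|q|_\infty^2)/324$.
\item[\textup{(ii)}] For an aligned orthogonal matrix $Q$ we have $\Pr(Q^Tx\in\{\pm1\}^r)\le e^{-c_0\rank(Q-I)}$, where $c_0>0$ is an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $V=q^Tx$. Then $\|V^2-1\|_2^2=2(1-\sum q_k^4)\ge2(1-|q|_\infty^2)$. By the Cauchy--Schwarz inequality, $\|V^2-1\|_1^2\le4\,\E(|V|-1)^2=8(1-\E|V|)$. Now apply (P4).

(ii) Let $k=\rank(Q-I)\ge1$. Some column $q$ of $Q$ has at least two nonzero entries. If it has exactly two, then $|q^Tx|\ne1$. Otherwise $\Pr(|q^Tx|=1)\le3/4$ by (P2). So it suffices to prove a bound $Ce^{-ck}$.

Call a column $q_l$ \emph{far} if $|q_l|_\infty\le0.99$. Suppose there are $t\ge k/2$ far columns. The sum of $|q_l^Tx|$ over them is convex and $\sqrt t$-Lipschitz. By (i) its mean is at most $(1-c)t$, and on our event it equals $t$. So (P3) gives the bound.

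Otherwise, $Q-I$ has $t=\lceil k/2\rceil$ independent columns at indices where $Q$ is not far. They form a matrix $C$ with operator norm at most $2$ and squared Frobenius norm at most $0.02t$. By (P3), $|C^Tx|^2\le0.08t$ except with probability $O(e^{-ct})$. On our event $C^Tx\in\{0,\pm2\}^t$, so $C^Tx$ then has at most $0.02t$ nonzero entries. There are at most $2^{t/2}$ such vectors, and each has probability at most $2^{-t}$ by (P1).
\end{proof}

Call an $m\times r$ sign matrix \emph{typical} if it has the following properties.
\begin{itemize}
\item[(T1)] No $(0,\pm1)$-vector with at least $r/\log r$ nonzero entries is orthogonal to $\lceil r/\sqrt{\log r}\rceil$ of its rows.
\item[(T2)] Its operator norm is at most $3\sqrt r$.
\item[(T3)] Any two of its columns have inner product at most $m/10$ in absolute value.
\end{itemize}
These properties are invariant under row permutations and signed column permutations. A random sign matrix is typical whp. For (T1), the failure probability is at most $2^m3^r\exp(-\Omega(r\sqrt{\log r}))$ by (P2). Property (T2) follows from (P5), and (T3) from Chernoff's bound.

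\begin{lemma}\label{Gram}
Let $Z$ be a random $m\times r$ sign matrix. Whp, every typical $Z'$ with $Z'Z'^T=ZZ^T$ is obtained from $Z$ by a signed permutation of the columns.
\end{lemma}

\begin{proof}
Assume that $Z$ is typical, and write $x_k,x_k'$ for the rows of $Z,Z'$, viewed as column vectors. Choose constants $0<\eta\ll\varepsilon\ll\gamma\ll1$, each sufficiently small in terms of the next.

Say that a column of $Z'$ \emph{matches} a column of $Z$ if, up to sign, they differ in at most $m/10$ entries. By (T3) this is a partial matching. After a signed permutation of the columns of $Z'$, we may assume that matching columns have the same index and the same sign. We must show that $\Delta=Z'-Z$ is zero.

We first note that if $R$ is a set of at least $0.99m$ rows and $Z'_R=Z_RQ$ with $Q$ orthogonal, then $Q$ is aligned. Indeed, suppose that $\pm Q_{kl}>0.99$. Then column $l$ of $Q$ has squared distance less than $0.02$ from $\pm$ the $k$th unit vector. By (T2), column $l$ of $Z'$ differs from $\pm$ column $k$ of $Z$ in at most $0.045r+0.01m$ entries. So they match, which forces $k=l$ and the positive sign.

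\textbf{Step 1: $\Delta$ is sparse.} Let $Z_0,Z_0'$ consist of the first $\lfloor(1-\varepsilon)m\rfloor$ rows. By (P1), $Z_0$ has independent rows whp. Given $Z_0$, there are only $2^{o(r^2)}$ possibilities for $Z_0'$. To see this, choose its first $\lceil r/\sqrt{\log r}\rceil$ rows freely. The inner products of any later row with these are prescribed, so by (T1) that row lies in a set of Hamming diameter less than $r/\log r$.

For each possibility let $\mathcal X$ be the set of sign vectors $x$ such that $Z_0x=Z_0'x'$ for some sign vector $x'$. The remaining rows of $Z$ must all lie in $\mathcal X$. If $|\mathcal X|<2^{(1-\eta)r}$, this has probability at most $2^{-\eta\varepsilon mr}$. By a union bound we may assume that $|\mathcal X|\ge2^{(1-\eta)r}$ for every $Z'$ that occurs.

Write $Z'=ZQ$ with $Q$ orthogonal. Let $\Pi$ be the orthogonal projection onto $\ker Z_0$, which has dimension at most $2\varepsilon r$. For $x\in\mathcal X$ we have $x-Qx'\in\ker Z_0$ and $|x|=|Qx'|$. Hence $|x-Qx'|\le2|\Pi x|$. By (P3), at least half of the vectors in $\mathcal X$ have $|\Pi x|\le2\sqrt{\varepsilon r}$. For these,
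\[
|Q^Tx|_1\ge x^TQx'=r-\tfrac12|x-Qx'|^2\ge(1-8\varepsilon)r .
\]
The function $|Q^Tx|_1$ is convex and $\sqrt r$-Lipschitz. So (P3) shows that its mean over all sign vectors is at least $(1-9\varepsilon)r$. By Lemma~\ref{Cube}(i), the columns $q_l$ of $Q$ satisfy $\sum_l(1-|q_l|_\infty^2)=O(\varepsilon r)$. As $Q$ is aligned, $Q-I$ has squared Frobenius norm $O(\varepsilon r)$. By (T2), $\Delta=Z(Q-I)$ has at most $\gamma^2mr$ nonzero entries.

\textbf{Step 2: $\rank\Delta\le m/4$.} Fix a matrix $\Delta$ with at most $\gamma^2mr$ nonzero entries, all equal to $\pm2$, and with rank greater than $m/4$. Let $I$ index $\lceil m/4\rceil$ independent rows $\Delta_k$. Equality of the Gram matrices gives
\[
\Delta_k^Tx_l=-\Delta_l^Tx_k-\Delta_l^T\Delta_k\qquad(k\in I,\ l\notin I).
\]
Given $Z_I$, these equations hold with probability at most $2^{-m^2/6}$, by (P1). For small $\gamma$ there are fewer than $2^{m^2/7}$ such matrices $\Delta$. So whp none of them occurs.

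\textbf{Step 3: $\Delta=0$.} Let $R$ be the set of rows of $\Delta$ with at most $\gamma r$ nonzero entries. Then $|R|\ge(1-\gamma)m$. Let $U$ be the row space of $\Delta_R$, and let $k=\dim U\le m/4$.

Suppose that $k\ge1$, and let $I\subseteq R$ index a basis of $U$. For $l\in R$, the vectors $x_l$ and $x'_l$ have the same component in $U^\perp$. Hence $Z'_R=Z_RQ_*$ for an orthogonal matrix $Q_*$ that fixes $U^\perp$ pointwise. This matrix is aligned, and $\rank(Q_*-I)=k$, where $I$ here is the identity matrix. For $l$ in the index set of the basis, $Q_*^T-I$ sends the projection of $x_l$ on $U$ to $\Delta_l$. These projections are thus a basis of $U$, and $Q_*$ is determined by $Z_I$ and $\Delta_I$.

For small $\gamma$ there are at most $e^{c_0km/4}$ choices of $(R,I,\Delta_I)$. Fix one and condition on $Z_I$. By Lemma~\ref{Cube}(ii), $Q_*^T$ sends all the rows in $R\setminus I$ to sign vectors with probability at most $e^{-c_0km/2}$. Summing over $k\ge1$, we may assume that $k=0$.

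Thus $Z'_R=Z_R$. For $l\notin R$ the Gram condition now gives $Z_R\Delta_l=0$, which contradicts (T1). So $R$ contains every row, and $\Delta=0$.
\end{proof}

We also need to read $a$ from the spectrum. Let $\tau$ be twice the number of triangles minus $n/2$ times the number of edges. It is a spectral invariant. If $d_1,\dots,d_b$ are the column sums of $Y$, then
\[
\tau(\Gamma(Y))=2\binom a3-\frac n2\binom a2+\sum_{l}\Bigl(d_l^2-\Bigl(\frac n2+1\Bigr)d_l\Bigr).
\]
Since $a=n/2+O(1)$, each of the independent summands is $(d_l-a/2)^2+O(1)(d_l-a/2)$ plus a constant. So $\tau$ has variance $O(n^3)$. Its mean is
\[
\tau_a=\frac{a(a-1)(a-2)}3-\frac{na(a-1)}4-\frac{a(n-a)(n-a+1)}4,
\]
and $\tau_{a+1}-\tau_a=n^2/16+O(n)$.

Put $Z=2X-J$. We call $Y$ \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] The conclusion of Theorem~\ref{Main1} holds, and all entries of $N$ are positive.
\item[(G2)] The matrix $Z$ is typical and satisfies the conclusion of Lemma~\ref{Gram}.
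\item[(G3)] No nonempty set of columns of $Z$ has sum zero.
\item[(G4)] We have $|\tau(\Gamma(Y))-\tau_a|\le n^{7/4}$, and the clique of $\Gamma(Y)$ is the set of vertices of degree greater than $n/2$.
\end{itemize}
A random $Y$ is good whp. For (G3), the failure probability is at most $r^22^{-m}+2^r(3/8)^m$ by (P2). For (G4), use Chebyshev's inequality and Chernoff's bound.

\begin{lemma}\label{Good}
If $Y$ and $Y'$ are good and $\Gamma(Y)$, $\Gamma(Y')$ are cospectral, then these graphs are isomorphic.
\end{lemma}

\begin{proof}
By (G4), $Y$ and $Y'$ have the same shape. By Lemma~\ref{Identity} and (G1), $N'=Q^TNQ$ for a signed permutation matrix $Q$. Both $N$ and $N'$ have positive entries, so all the signs in $Q$ agree. After permuting the rows of $X'$ we may assume that $X'X'^T=XX^T$.

The diagonal of this equation gives $X'e=Xe$. Hence $Z'Z'^T=ZZ^T$ and $Z'e=Ze$. By (G2), $Z'=ZP$ for a signed permutation matrix $P$. Then $Z(Pe-e)=0$, so $P$ has no negative entry, by (G3). Thus $Y'$ is obtained from $Y$ by permuting rows and columns.
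\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{Main}}}]
Let $\varepsilon>0$. The number of labelled split graphs on $n$ vertices with a specified partition is
\[
w_n=\sum_a\binom na2^{a(n-a)}=2^{n^2/4}\sum_a\binom na2^{-(a-n/2)^2}.
\]
Choose $\kappa$ so that the terms with $|2a-n|>\kappa$ contribute at most $\varepsilon w_n$. For large $n$, at least $(1-2\varepsilon)w_n$ of these partitioned graphs have a good matrix. By (G4) they are distinct as graphs. Theorem~\ref{BRW} gives $c_n\le(1+o(1))w_n$. So, by \eqref{unlab}, at least $(1-4\varepsilon)u_n$ isomorphism classes of chordal graphs contain $\Gamma(Y)$ for a good $Y$. Call these classes good.

By Lemma~\ref{Good}, distinct good classes have distinct spectra. Hence each of the at most $4\varepsilon u_n$ other classes is cospectral with at most one good class. It follows that at most $8\varepsilon u_n$ classes fail to be DS within the chordal graphs. They contain at most $8\varepsilon\,n!\,u_n\le9\varepsilon c_n$ labelled graphs. The good classes are split, so the statement for split graphs follows too.
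\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary~\ref{Cor}}}]
Almost every chordal graph is split. A graph with the degree sequence of a split graph is itself split \cite{HS}, and hence chordal. Now apply Theorem~\ref{Main}.
\end{proof}

\section{An example}

The words ``almost all'' cannot be replaced by ``all''. Let
\[
Y=\begin{bmatrix}0&1&1&0\\0&1&0&1\\0&0&1&1\end{bmatrix},\qquad
Y'=\begin{bmatrix}1&1&0&0\\1&0&1&0\\1&0&0&1\end{bmatrix}.
\]
Both matrices have Gram matrix $I+J$, so $f=(w-1)^2(w-4)$ and $g=3(w-1)^2$. By Lemma~\ref{Identity}, both split graphs have characteristic polynomial
\[
x\,(x^2+x-1)^2(x^2-2x-4).
\]
The graph $\Gamma(Y)$ has an isolated vertex, while $\Gamma(Y')$ is connected.

\section{Conclusions and future work}

For split graphs, the ordinary spectrum carries enough information to produce a rational orthogonal matrix. This allowed us to prove that the spectrum separates almost all chordal graphs from one another. Three questions remain.

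\begin{enumerate}
\item Is almost every chordal graph determined by its spectrum among \emph{all} graphs? By Theorem~\ref{Main}, this is equivalent to asking whether the spectrum of a random split graph forces a graph to be split.
\item What is the answer to Problem~\ref{P1} for bipartite graphs? Their spectrum gives $f$ but not $g$, so the conjugating matrix need not be rational. The same difficulty arises in Haemers' conjecture.
\item How fast does the proportion of exceptions in Theorem~\ref{Main} tend to zero? We expect the main contribution to come from Godsil--McKay switching \cite{GM} on four vertices.
\end{enumerate}

\end{document}
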